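\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}_{\mathbf{M}}}
\newcommand{\Ek}{E_{\mathrm{kin}}}
\newcommand{\Ep}{E_{\mathrm{pot}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Flat galaxies with dark matter halos---a short proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fi\v rt, Rein, and Seehafer obtained steady states of a flat galaxy inside a
dark matter halo by minimizing the energy under four constraints. Their main
theorem says that every minimizing sequence is compact up to shifts along the
galactic plane. We give a short, self-contained proof for the full range of
parameters. If two lumps of matter are far apart, then reflecting two suitably
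placed slabs brings them closer, preserves all constraints, and lowers the
energy. This observation replaces the sub-additivity of the energy infimum and
the study of the decoupled problems.
\end{abstract}

\section{Introduction}

The visible part of a spiral galaxy is a thin disk, and its rotation curve
suggests that the disk sits inside a halo of dark matter. In the model of
Fi\v rt, Rein, and Seehafer \cite{FRS} both kinds of matter are collisionless.
The halo has a phase space density $f(t,x,v)$ with $x,v\in\R^3$. The stars move
in the plane $x_3=0$ and have a density $\tilde f(t,\tilde x,\tilde v)$ with
$\tilde x,\tilde v\in\R^2$. The equations are
\begin{gather*}
\partial_t f+v\cdot\nabla_x f-\nabla_x U_e\cdot\nabla_v f=0,\\
\partial_t\tilde f+\tilde v\cdot\nabla_{\tilde x}\tilde f
-\nabla_{\tilde x}U_e(\cdot,0)\cdot\nabla_{\tilde v}\tilde f=0,
\end{gather*}
where $U_e$ is the Newtonian potential of disk and halo together. The halo is
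required to be mirror symmetric, so that it does not pull the stars out of
their plane.

Stable steady states of such systems can be found by minimizing the energy, or
an energy-Casimir functional, under constraints. For a single species in space
we refer to \cite{GR1,GR2,R2,SS} and the survey \cite{R3}, and for a disk
without halo to \cite{FR,R1}. The central point is always the compactness of
minimizing sequences. One has to exclude that such a sequence breaks up into
pieces which drift apart. This is usually done by a strict sub-additivity
inequality for the infimum, in the spirit of \cite{Lions}, or by comparison
with the symmetric rearrangement, cf.\ \cite{BG,Ha}.

For the coupled problem the only proof known to us is that of \cite{FRS}. It
starts from the minimizers of the two decoupled problems and the radii of their
supports. From these it derives that disk and halo concentrate near a common
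point, and then a sub-additivity estimate which is uniform in the constraints.
Finally each component is split into three parts, and several cases are
distinguished.

Our proof uses none of these steps, and it never changes the values of the
constraints. We compare a state only with states obtained from it by reflecting
slabs. Such a reflection can bring two distant lumps of mass $\epsilon$ to a
distance of order $t$, which gains a potential energy of order $\epsilon^2/t$.
The price is at most the interaction across the faces of the slabs, whose
position depends on $t$. The price is integrable in $t$ and the gain is not.
Hence a state of nearly minimal energy has no two distant lumps. The rest of
the proof is dominated convergence.

Two devices are borrowed. Integrating the Coulomb interaction across a plane
over the position of that plane is the key step of Frank, Killip, and Nam
\cite{FKN} in their non-existence proof for the liquid drop model; for an
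earlier use of planar cuts in that model see \cite{KM}. The representation of
the Coulomb kernel by balls is due to Fefferman and de la Llave \cite{FL},
cf.\ also \cite{HS}. It allows us to treat the flat, the non-flat, and the
mixed potential energy at once. That the attraction between two pieces should
prevent splitting is also the idea behind \cite[Prop.~5.6]{FRS}. We have not
seen it implemented by reflecting slabs. Everything we use beyond basic
integration theory and weak compactness in $L^p$ is proved below.

Section~\ref{secvar} contains the variational problem and the theorem. In
Section~\ref{secprel} we express the potential energy through the masses of
balls and estimate it. The reflection argument is given in
Section~\ref{secprop}, and Section~\ref{secproof} completes the proof.
Section~\ref{secmin}, which is not needed for the theorem, shows that a
minimizer has both a disk and a halo. For the interpretation of minimizers as
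steady states and for their conditional stability we refer to
\cite[Sections~7 and~8]{FRS}.

\section{Variational setup}\label{secvar}

We identify $\R^2$ with the plane $P:=\{x\in\R^3\mid x_3=0\}$, write
$x=(\tilde x,x_3)$, and let $Sx:=(\tilde x,-x_3)$. The open ball in $\R^3$ with
center $z$ and radius $r$ is $B_r(z)$, and $|B_r|$ is its volume. For a
function $g$ on $\R^d\times\R^d$, where $d=3$ or $d=2$, we put
\begin{align*}
\rho_g(x)&:=\int_{\R^d} g(x,v)\,dv,&
U_g(x)&:=-\int_{\R^d}\frac{\rho_g(y)}{|x-y|}\,dy,\\
\Ek(g)&:=\frac12\iint|v|^2g\,dv\,dx,&
\Ep(g)&:=\frac12\int_{\R^d}U_g\,\rho_g\,dx.
\end{align*}
The potential $U_g$ is a function on $\R^3$ in both cases.

Fix $M,N,\tilde M,\tilde N>0$ and exponents
\[
0<k<7/2,\qquad 0<\tilde k<2.
\]
The constraint set $\cF$ consists of the pairs $F=(f,\tilde f)$ of non-negative
functions $f\in L^1(\R^6)$, $\tilde f\in L^1(\R^4)$ with
\begin{gather*}
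\|f\|_1\le M,\quad \|f\|_{1+1/k}\le N,\quad
\|\tilde f\|_1\le\tilde M,\quad \|\tilde f\|_{1+1/\tilde k}\le\tilde N,\\
K(F):=\Ek(f)+\Ek(\tilde f)<\infty,\qquad f(Sx,Sv)=f(x,v).
\end{gather*}
The energy of such a state and its infimum are
\[
\cH(F):=K(F)+\Ep(f)+\Ep(\tilde f)+\int_{\R^3}U_{\tilde f}\,\rho_f\,dx,
\qquad h:=\inf_{\cF}\cH .
\]
Lemma~\ref{bound} will show that all these quantities are finite. The result to
be proved is \cite[Theorem~2.1]{FRS}.

\begin{thm}\label{main}
For every minimizing sequence $(f_j,\tilde f_j)\subset\cF$ of $\cH$ one can
find vectors $\tilde a_j\in\R^2$ and a minimizer $(f_0,\tilde f_0)\in\cF$ of
$\cH$ with the following property. Along a subsequence, the shifted functions
\[
T_jf_j(x,v):=f_j(x+(\tilde a_j,0),v),\qquad
T_j\tilde f_j(\tilde x,\tilde v):=\tilde f_j(\tilde x+\tilde a_j,\tilde v)
\]
satisfy
\begin{gather}
T_jf_j\rightharpoonup f_0\ \text{in}\ L^{1+1/k}(\R^6),\qquad
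T_j\tilde f_j\rightharpoonup\tilde f_0\ \text{in}\ L^{1+1/\tilde k}(\R^4),
\label{weak}\\
\Ep(T_jf_j-f_0)\to0,\qquad \Ep(T_j\tilde f_j-\tilde f_0)\to0,\label{strong}\\
\int(\rho_{T_jf_j}-\rho_{f_0})\,U_{T_j\tilde f_j-\tilde f_0}\,dx\to0.
\label{mixed}
\end{gather}
\end{thm}

It is convenient to regard both components as measures on $\R^3$. For $g$ as
above and a Borel set $A\subset\R^3$ let
\[
\mu_g(A):=\int_{A\cap\R^d}\rho_g\,dx,\qquad\text{and let}\quad
\mu_F:=\mu_f+\mu_{\tilde f}.
\]
For $F\in\cF$ the measure $\mu_F$ is invariant under $S$, has no atoms, and has
total mass at most $m:=M+\tilde M$. With
\[
D(\mu,\nu):=\frac12\iint\frac{d\mu(x)\,d\nu(y)}{|x-y|},\qquad
D(\mu):=D(\mu,\mu),
\]
the energy takes the form
\[
\cH(F)=K(F)-D(\mu_F).
\]
Constants denoted by $C$ depend only on $k,\tilde k,M,N,\tilde M,\tilde N$.

\section{Preliminaries}\label{secprel}

Two balls of radius $r$ whose centers have distance $s\le 2r$ intersect in a
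set of volume $\frac{\pi}{12}(16r^3-12r^2s+s^3)$. If we multiply this by
$r^{-5}$ and integrate over $r>s/2$, we get $\pi/s$. This is the formula of
\cite{FL},
\[
\frac1{|x-y|}=\frac1\pi\int_0^\infty\int_{\R^3}
\mathbf 1_{B_r(z)}(x)\,\mathbf 1_{B_r(z)}(y)\,dz\,\frac{dr}{r^5}.
\]
By Tonelli's theorem, finite non-negative measures $\mu,\nu$ therefore satisfy
\begin{equation}\label{balls}
D(\mu,\nu)=\frac1{2\pi}\int_0^\infty\int_{\R^3}
\mu(B_r(z))\,\nu(B_r(z))\,dz\,\frac{dr}{r^5}.
\end{equation}
The right hand side is an $L^2$ scalar product, so it is finite if $D(\mu)$ and
$D(\nu)$ are. By bilinearity, \eqref{balls} extends to differences of such
measures of finite energy. On these differences $D$ obeys the Cauchy-Schwarz
inequality, and $D^{1/2}$ obeys the triangle inequality.

The restrictions on $k$ and $\tilde k$ enter only through
\[
\theta:=\min\left\{\frac{3}{k+5/2},\frac{2}{\tilde k+2}\right\}>\frac12 .
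\]

\begin{lem}\label{bound}
For $F\in\cF$ and $r>0$,
\begin{equation}\label{Q}
\int_{\R^3}\mu_F(B_r(z))^2\,dz\le C\,r^3\min\{1,(r^2K(F))^\theta\}.
\end{equation}
Moreover, $D(\mu_F)\le C\,K(F)^{1/2}$. In particular $h>-\infty$, and $K$ is
bounded along every minimizing sequence.
\end{lem}

\begin{proof}
Let $(g,d,\kappa)$ be either $(f,3,k)$ or $(\tilde f,2,\tilde k)$, and put
$n:=\kappa+d/2$ and $p:=1+1/n<2$. We begin with the standard estimate for
$\rho_g$, cf.\ \cite{R3}. Let $\alpha(x):=\int g^{1+1/\kappa}dv$ and
$\beta(x):=\int|v|^2g\,dv$. For every $V>0$, H\"older's inequality on
$\{|v|\le V\}$ gives
\[
\rho_g\le C\,V^{d/(\kappa+1)}\alpha^{\kappa/(\kappa+1)}+V^{-2}\beta .
\]
Minimizing over $V$ yields $\rho_g^p\le C\alpha^{\kappa/n}\beta^{d/(2n)}$. The
two exponents add up to one, so by H\"older's inequality in $x$,
\[
\|\rho_g\|_p^2\le C\,K(F)^{d/(n+1)}.
\]
The set $A:=B_r(z)\cap\R^d$ has $d$-dimensional measure at most $Cr^d$. Since
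$p<2$,
\[
\mu_g(B_r(z))^2\le C\,r^{2d/(n+1)}\Bigl(\int_A\rho_g^p\Bigr)^{2/p}
\le C\,r^{2d/(n+1)}\|\rho_g\|_p^{2-p}\int_A\rho_g^p .
\]
We also have $\mu_g(B_r(z))^2\le m\int_A\rho_g$. We integrate both bounds over
$z\in\R^3$. A given point lies in $B_r(z)$ for a set of centers $z$ of volume
$|B_r|$, and hence
\[
\int_{\R^3}\mu_g(B_r(z))^2\,dz\le C\,r^3\min\{1,(r^2K(F))^{d/(n+1)}\}.
\]
As $d/(n+1)\ge\theta$ for both components, \eqref{Q} follows. Now \eqref{balls}
and the substitution $u=rK(F)^{1/2}$ give
\[
D(\mu_F)\le C\,K(F)^{1/2}\int_0^\infty\min\{1,u^{2\theta}\}\,\frac{du}{u^2},
\]
and the integral converges because $2\theta>1$. Thus $\cH\ge K-CK^{1/2}$ on
$\cF$, which implies the remaining assertions.
\end{proof}

\section{Properties of $\cH$}\label{secprop}

The following lemma is the heart of the proof. Its two alternatives describe
the directions in which we can move matter without leaving $\cF$.

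\begin{lem}\label{reflect}
For all $r,\epsilon>0$ there are $\delta(r,\epsilon)>0$ and $R(r,\epsilon)>0$
with the following property. Let $F\in\cF$ with
$\cH(F)\le h+\delta(r,\epsilon)$, and let
\[
\mu_F(B_r(a))\ge\epsilon,\qquad \mu_F(B_r(b))\ge\epsilon,
\]
where either $a,b\in P$ or $b=Sa$. Then $|a-b|<R(r,\epsilon)$.
\end{lem}

\begin{proof}
Define $\tau>r$ by
\begin{equation}\label{tau}
\frac{\epsilon^2}{6}\log\frac\tau r=2m^2+2,
\end{equation}
and let $\delta:=1/\tau$ and $R:=2(\tau+r)$. Assume that $|a-b|\ge R$. Then
\[
a=c+Le,\qquad b=c-Le,\qquad L\ge\tau+r,
\]
where $c\in P$ and the unit vector $e$ is either parallel or orthogonal to $P$.
We write $s(x):=(x-c)\cdot e$ and $\mu:=\mu_F$.

For $r<t<\tau$ let $\Phi_t:\R^3\to\R^3$ be the map which reflects each of the
two slabs
\[
\{t<s<t+L\},\qquad \{-t-L<s<-t\}
\]
in its own middle plane and fixes all other points. This map is a volume
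preserving involution. It commutes with $S$, because $S$ preserves each slab if
$e$ is parallel to $P$ and exchanges the two slabs if $e$ is orthogonal to $P$.
It also maps $P$ onto itself and preserves area there: in the first case it
reflects two strips, and in the second it fixes $P$ pointwise. Hence
\[
F_t:=\bigl(f(\Phi_t(x),v),\ \tilde f(\Phi_t(\tilde x),\tilde v)\bigr)
\]
belongs to $\cF$, we have $K(F_t)=K(F)$, and $\mu_{F_t}$ is the image of $\mu$
under $\Phi_t$. Since $\cH(F_t)\ge h$,
\begin{equation}\label{compare}
\frac12\iint\left(\frac1{|\Phi_t(x)-\Phi_t(y)|}-\frac1{|x-y|}\right)
d\mu(x)\,d\mu(y)=\cH(F)-\cH(F_t)\le\frac1\tau .
\end{equation}

Let $\chi_t(x,y):=1$ if the closed segment from $x$ to $y$ meets one of the
four planes $s=\pm t$, $s=\pm(t+L)$, and $\chi_t(x,y):=0$ otherwise. Each plane
moves with unit speed as $t$ varies, so
\begin{equation}\label{cut}
\int_r^\tau\chi_t(x,y)\,dt\le4\,|x-y|.
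\end{equation}
If $\chi_t(x,y)=0$, then $\Phi_t$ preserves the distance of $x$ and $y$, and
the integrand in \eqref{compare} vanishes. Next, $r<t<L-r$ implies that
$B_r(a)$ lies in the first slab and $B_r(b)$ in the second. Their images are
$B_r(c+2te)$ and $B_r(c-2te)$. So for $(x,y)$ in the set
\[
G:=\bigl(B_r(a)\times B_r(b)\bigr)\cup\bigl(B_r(b)\times B_r(a)\bigr)
\]
we have $\chi_t(x,y)=1$ and $|\Phi_t(x)-\Phi_t(y)|\le4t+2r\le6t$. Altogether,
for all $x\ne y$,
\[
\frac1{|\Phi_t(x)-\Phi_t(y)|}-\frac1{|x-y|}
\ge\frac{\mathbf 1_G(x,y)}{6t}-\frac{\chi_t(x,y)}{|x-y|}.
\]
The two balls are disjoint, so $(\mu\otimes\mu)(G)\ge2\epsilon^2$, and
\eqref{compare} yields
\[
\frac{\epsilon^2}{6t}\le\frac1\tau
+\frac12\iint\frac{\chi_t(x,y)}{|x-y|}\,d\mu(x)\,d\mu(y).
\]
We integrate over $r<t<\tau$ and use \eqref{cut} to obtain
\[
\frac{\epsilon^2}{6}\log\frac\tau r\le1+2m^2 .
\]
This contradicts \eqref{tau}.
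\end{proof}

It follows that, after a shift, all balls far from the origin carry little
mass. We do not claim that the total mass far from the origin is small, and we
will not need this.

\begin{prop}\label{confine}
Let $(F_j)\subset\cF$ be a minimizing sequence. Each $F_j$ can be shifted
parallel to $P$ so that the measures $\mu_j:=\mu_{F_j}$ of the shifted states
satisfy
\begin{equation}\label{far}
\lim_{R\to\infty}\,\limsup_{j\to\infty}\,\sup_{|z|\ge R}\mu_j(B_r(z))=0
\qquad\text{for every }r>0.
\end{equation}
\end{prop}

\begin{proof}
Choose $z_j\in\R^3$ with
\[
\mu_j(B_1(z_j))\ge\frac12\sup_{z\in\R^3}\mu_j(B_1(z)),
\]
and shift $F_j$ so that $z_j$ lies on the $x_3$ axis. Such shifts leave $\cF$
and $\cH$ invariant. It is enough to prove \eqref{far} for $r=1$, since
$B_r(z)$ is covered by a number, depending only on $r$, of unit balls with
centers within distance $r$ from $z$.

Given $\epsilon>0$, let $R_1:=R(1,\epsilon)$ and $R_2:=R(1+R_1,\epsilon)$. Let
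$j$ be so large that $\cH(F_j)-h$ is less than both $\delta(1,\epsilon)$ and
$\delta(1+R_1,\epsilon)$. Suppose that $\mu_j(B_1(z))\ge2\epsilon$. Then the
unit balls about $z$, $z_j$, $Sz$, and $Sz_j$ all have mass at least
$\epsilon$. By Lemma~\ref{reflect}, applied to the pairs $z,Sz$ and $z_j,Sz_j$,
both $z$ and $z_j$ have distance less than $R_1$ from $P$. Hence the balls of
radius $1+R_1$ about $(\tilde z,0)$ and about $0$ have mass at least
$\epsilon$. Their centers lie in $P$, so the lemma gives $|\tilde z|<R_2$. We
conclude that $\mu_j(B_1(z))<2\epsilon$ whenever $|z|\ge R_1+R_2$.
\end{proof}

\noindent
{\bf Remark.} The proof in \cite[Section~6]{FRS} (arXiv version) applies
sub-additivity to the constraint values of the pieces of a split state. For
disjoint pieces it is the integrals $\int f^{1+1/k}$ which add up, while the
sum of the norms may exceed $N$, so that step seems to need an additional
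argument. The question does not arise here, because $F_t$ has exactly the same
norms as $F$.

\section{Proof of Theorem~\ref{main}}\label{secproof}

We shift the minimizing sequence as in Proposition~\ref{confine} and again call
it $F_j=(f_j,\tilde f_j)$. By Lemma~\ref{bound}, $K(F_j)\le K^\ast$ for some
$K^\ast<\infty$. The constraints bound the two components in reflexive spaces,
so \eqref{weak} holds along a subsequence, with some limit
$F_0=(f_0,\tilde f_0)$. Non-negativity, the mirror symmetry, and the bounds by
$N$ and $\tilde N$ pass to weak limits. If we test with $1$ and $|v|^2$ on
bounded subsets of phase space and let these sets increase, we see that the
mass bounds hold for $F_0$ and that
\begin{equation}\label{lsc}
K(F_0)\le\liminf_{j\to\infty}K(F_j)\le K^\ast .
\end{equation}
Hence $F_0\in\cF$.

To prove \eqref{strong}, let $g_j$ stand for either $f_j$ or $\tilde f_j$,
including $j=0$, and put
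\[
w_j(r,z):=\mu_{g_j}(B_r(z))-\mu_{g_0}(B_r(z)).
\]
Then $w_j\to0$ pointwise. Indeed, for every $V>0$ the contribution of the
velocities $|v|\le V$ tends to zero by weak convergence, and that of the
velocities $|v|>V$ is at most $2K^\ast/V^2$ in modulus. Furthermore,
\[
|w_j|\le m,\qquad \int_{\R^3}|w_j(r,z)|\,dz\le2m|B_r| .
\]
Fix $r,\epsilon>0$. By \eqref{far} there is $R$ such that
$0\le\mu_{g_j}(B_r(z))\le\epsilon$ for all $|z|\ge R$ and all large $j$. In the
limit the same holds for $g_0$, so $|w_j(r,z)|\le\epsilon$ for these $z$ and
$j$. On $\{|z|<R\}$ we use bounded convergence, and we find that
\[
\limsup_{j\to\infty}\int_{\R^3}w_j(r,z)^2\,dz\le2m|B_r|\,\epsilon .
\]
As $\epsilon$ is arbitrary, $\int w_j(r,z)^2dz\to0$ for every $r>0$. By
\eqref{Q}, applied to $F_j$ and $F_0$,
\[
r^{-5}\int_{\R^3}w_j(r,z)^2\,dz\le C\,r^{-2}\min\{1,(r^2K^\ast)^\theta\},
\]
and the right hand side is integrable over $r>0$. Therefore \eqref{balls} and
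dominated convergence give
\[
-\Ep(g_j-g_0)=D(\mu_{g_j}-\mu_{g_0})
=\frac1{2\pi}\int_0^\infty\int_{\R^3}w_j(r,z)^2\,dz\,\frac{dr}{r^5}\to0 .
\]
This is \eqref{strong}. The integral in \eqref{mixed} equals
$-2D(\mu_{f_j}-\mu_{f_0},\mu_{\tilde f_j}-\mu_{\tilde f_0})$, so it tends to
zero by the Cauchy-Schwarz inequality. Finally, the triangle inequality gives
$D(\mu_{F_j})\to D(\mu_{F_0})$, and with \eqref{lsc},
\[
\cH(F_0)\le\lim_{j\to\infty}\cH(F_j)=h .
\]
Thus $F_0$ is a minimizer, and the theorem is proved. \qed

\section{Properties of the minimizer}\label{secmin}

So far we did not have to know that the limit is non-zero. This can be checked
afterwards, cf.\ also \cite[Prop.~7.1]{FRS}.

\begin{prop}
We have $h<0$, and both components of any minimizer are non-zero.
\end{prop}

\begin{proof}
Take a non-zero $F\in\cF$ and replace each component $g$ by $g(x/\ell,\ell v)$.
The new state lies in $\cF$ and has energy $\ell^{-2}K(F)-\ell^{-1}D(\mu_F)$,
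which is negative for large $\ell$. So $h<0$, and a minimizer $F_0$ has at
least one non-zero component. The potential of this component is at most
$-\gamma$ on $B_1(0)$, for some $\gamma>0$.

Suppose that the other component vanishes. Replace it by $\eta g$, where $g$ is
the indicator function of $\{|x|<1,\ |v|^2<\gamma\}$ in the corresponding phase
space. For small $\eta>0$ the resulting state lies in $\cF$. Its energy is at
most $h+\eta(\gamma/2-\gamma)\|g\|_1<h$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
A.~Burchard, Y.~Guo: Compactness via symmetrization.
{\em J. Funct. Anal.} {\bf 214}, 40--73 (2004).

\bibitem{FL}
C.~Fefferman, R.~de la Llave: Relativistic stability of matter~I.
{\em Rev. Mat. Iberoamericana} {\bf 2}, 119--213 (1986).

\bibitem{FR}
R.~Fi\v rt, G.~Rein: Stability of disk-like galaxies---Part~I: Stability via
reduction. arXiv:math-ph/0605070.

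\bibitem{FRS}
R.~Fi\v rt, G.~Rein, M.~Seehafer: Flat galaxies with dark matter
halos---existence and stability. arXiv:0806.2065.

\bibitem{FKN}
R.~L.~Frank, R.~Killip, P.~T.~Nam: Nonexistence of large nuclei in the liquid
drop model. {\em Lett. Math. Phys.} {\bf 106}, 1033--1036 (2016).

\bibitem{GR1}
Y.~Guo, G.~Rein: Stable steady states in stellar dynamics.
{\em Arch. Rational Mech. Anal.} {\bf 147}, 225--243 (1999).

\bibitem{GR2}
Y.~Guo, G.~Rein: Isotropic steady states in galactic dynamics.
{\em Commun. Math. Phys.} {\bf 219}, 607--629 (2001).

\bibitem{Ha}
M.~Had\v zi\'c: A constraint variational problem arising in stellar dynamics.
arXiv:math-ph/0603025.

\bibitem{HS}
C.~Hainzl, R.~Seiringer: General decomposition of radial functions on $\R^n$
and applications to $N$-body quantum systems.
{\em Lett. Math. Phys.} {\bf 61}, 75--84 (2002).

\bibitem{KM}
H.~Kn\"upfer, C.~B.~Muratov: On an isoperimetric problem with a competing
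non-local term. II. The general case. arXiv:1206.7078.

\bibitem{Lions}
P.-L.~Lions: The concentration-compactness principle in the calculus of
variations. The locally compact case, part~1.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1}, 109--145 (1984).

\bibitem{R1}
G.~Rein: Flat steady states in stellar dynamics---existence and stability.
{\em Commun. Math. Phys.} {\bf 205}, 229--247 (1999).

\bibitem{R2}
G.~Rein: Reduction and a concentration-compactness principle for energy-Casimir
functionals. arXiv:math-ph/0105017.

\bibitem{R3}
G.~Rein: Collisionless kinetic equations from astrophysics---the Vlasov-Poisson
system. In: {\em Handbook of Differential Equations, Evolutionary Equations},
Vol.~3, Elsevier (2007).

\bibitem{SS}
\'O.~S\'anchez, J.~Soler: Orbital stability for polytropic galaxies.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 23}, 781--802 (2006).

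\end{thebibliography}

\end{document}
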